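\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ql}{Q_{\ell,\infty}}
\newcommand{\Qt}{\widetilde{Q}_{\ell,\infty}}
\newcommand{\GK}{G_{K,\infty}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Inertia and colliding critical points]
{Inertia groups for cubic polynomials with colliding critical points}
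\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 11R32, 20E08}

\begin{abstract}
Let $f$ be a cubic polynomial over a field $K$ whose two finite critical points
collide at the $\ell$-th iterate. Benedetto, DeGroot, Ni, Seid, Wei, and Winton
showed that the arboreal Galois groups of $f$ lie in an explicit group
of automorphisms of the ternary tree, and they gave valuation conditions
that force equality. We give short proofs of both theorems.
The containment follows from the discriminant formula for a cubic.
For equality, we observe that inertia at the $n$-th of the given valuations
acts on level $n$ of the tree by one or two transpositions, whose conjugates
generate everything needed at that level.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic other than $2$ and $3$, and fix an algebraic
closure $\Kbar$. Consider a cubic polynomial $f\in K[z]$, with critical points
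$\gamma_1,\gamma_2\in\Kbar$ and iterates $f^n$, together with a point $x_0\in K$. Put
\[ K_n:=K\big(f^{-n}(x_0)\big), \qquad K_\infty:=\bigcup_{n\geq 0}K_n,
\qquad \GK:=\Gal(K_\infty/K). \]
We make the usual standing assumption that $x_0\neq f^n(\gamma_i)$ for all
$n\geq 1$ and $i=1,2$. Each $f^n-x_0$ is then separable, and joining each preimage $y$ to $f(y)$
turns $\coprod_{n\geq 0} f^{-n}(x_0)$ into a ternary tree $T$ with root $x_0$.
The \emph{arboreal Galois group} $\GK$ is a closed subgroup of $\Aut(T)$.
Isomorphisms between groups acting on trees are always understood to be
induced by isomorphisms of the trees.

These groups go back to Odoni \cite{Odoni}. They can be as large as $\Aut(T)$,
and a standard way to prove this is to find a transposition at each level in
a suitable inertia group; see \cite{BenJuu,Looper}.
Relations between critical orbits, such as the following one, can make the group smaller.

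\begin{defin}
The critical points $\gamma_1,\gamma_2$ \emph{collide at the $\ell$-th iterate}
if $\ell\geq 1$ and $\ell$ is the least nonnegative integer with
$f^\ell(\gamma_1)=f^\ell(\gamma_2)$.
\end{defin}

Collisions for quadratic rational maps were studied by Pink \cite{Pink} and by
Benedetto and Dietrich \cite{BenDie}. For cubic polynomials, where
necessarily $\ell\geq 2$, Benedetto, DeGroot, Ni, Seid, Wei, and Winton \cite{BDN}
introduced the groups $\Ql\subseteq\Qt$ of Definition~\ref{def:Q}
and proved two theorems about them. Recently Juul \cite{Juul} determined the
groups for polynomials of any degree $d\geq 3$ with colliding critical points when
the root point is transcendental. She checks sign conditions up to level $\ell$
using inertia generators, and then climbs the tree using self-similarity and commutator
constructions adapted from \cite{BDN}. See also Zhu \cite{Zhu} for a general
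finite-type theorem for transcendental root points.

Our purpose is to give much shorter proofs of the two theorems of \cite{BDN}.
The first is \cite[Theorem~1.2]{BDN}.

\begin{thm}
\label{thm:main1}
Suppose that $\gamma_1,\gamma_2$ collide at the $\ell$-th iterate, where $\ell\geq 2$.
Then $f^\ell(\gamma_1)\in K$, and:
\begin{enumerate}
\item For a suitable labeling of $T$, we have $\GK\subseteq\Qt$.
\item There is a labeling with $\GK\subseteq\Ql$ if and only if $\sqrt{-3}\in K$.
\end{enumerate}
\end{thm}

For the second, let $A$ be the lead coefficient of $f$, let
$B:=f'\big((\gamma_1+\gamma_2)/2\big)$, and for $n\geq 1$ let
\[ C_n:=\big(f^n(\gamma_1)-f^n(\gamma_2)\big)^2
\quad\text{and}\quad
E_n:=\big(f^n(\gamma_1)-x_0\big)\big(f^n(\gamma_2)-x_0\big). \]
These quantities are symmetric in $\gamma_1,\gamma_2$, so they lie in $K$.
By a \emph{place} of $K$ we mean any discrete valuation with value group $\ZZ$.

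\begin{thm}
\label{thm:main2}
In the situation of Theorem~\ref{thm:main1}, suppose that for each $n\geq 1$
there is a place $v_n$ of $K$ such that
\begin{enumerate}
\item $v_n(A)=v_n(B)=v_n(6)=0$,
\item $v_n(C_j)=0$ for $1\leq j\leq\min\{n,\ell-1\}$,
\item $v_n(E_i)=0$ for $1\leq i\leq n-1$,
\item $v_n(E_n)$ is odd if $n<\ell$, and
\item $v_n(f^n(\gamma_1)-x_0)$ is odd if $n\geq\ell$.
\end{enumerate}
Suppose in addition that $f$ has integral coefficients at some place $u$
with $u(A)=0$ and with $u(x_0)$ negative and prime to $3$. Then
\begin{equation}
\label{eq:full}
\GK\cong
\begin{cases}
\Ql & \text{if } \sqrt{-3}\in K,\\
\Qt & \text{if } \sqrt{-3}\notin K.
\end{cases}
\end{equation}
More precisely, under \textup{(1)--(5)} alone, \eqref{eq:full} holds
if and only if $f^n-x_0$ is irreducible over $K$ for every $n\geq 1$.
\end{thm}

This is \cite[Theorem~1.3]{BDN}, strengthened by the last sentence and by dropping the
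assumptions that the $v_n$ are distinct, come from a Dedekind domain, and satisfy $v_n(x_0)\geq 0$.
The condition on $u$ needs a comment. In \cite{BDN} the requirement on the
coefficients is written as $u(A)=0\leq u(B)$, and the proof is carried out for
the normal form $f(z)=Az^3+Bz+1$. For that form, their requirement is identical to ours.
However, passing to the normal form can change $u(x_0)$, so their hypothesis
must be understood in the normalized coordinate.
Read in an arbitrary coordinate, their statement would be false,
as Example~\ref{ex:coord} shows.

The idea of our proof is as follows. Let $n\geq\ell$. Modulo $v_n$, exactly two nodes $a,b$
at level $n-1$ are critical values of $f$. Their forward orbits follow the two
critical orbits, and therefore merge after exactly $\ell-1$ steps.
Inertia at $v_n$ swaps two children of $a$ and two children of $b$, and it fixes the rest of level $n$.
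Most of the work in \cite{BDN} goes into constructing such an element indirectly.
Finding it in the inertia group removes the need for the commutator argument and
the four auxiliary subgroups of \cite[Theorem~4.3]{BDN}, for the resolvent quartic of
\cite[Section~5 and Lemma~6.3]{BDN}, and for the transfer of the hypotheses to
other root points in \cite[Lemmas~6.1 and~6.4]{BDN}.
We also use no self-similarity, no iterated discriminant formula, and no theorem on trinomials.
The one result we quote is that the fixed field of an inertia group is unramified.

Section~\ref{sec:prelim} recalls the groups $\Ql$ and $\Qt$ and rewrites their
definition. Section~\ref{sec:contain} proves Theorem~\ref{thm:main1}.
Section~\ref{sec:gen} gives a criterion for generating $\Ql$, and
Section~\ref{sec:surj} verifies it to prove Theorem~\ref{thm:main2}.
Section~\ref{sec:ex} contains two examples.

\section{Preliminaries}
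\label{sec:prelim}

From now on, $\gamma_1$ and $\gamma_2$ collide at the $\ell$-th iterate.
We picture $T$ as growing upward, and we use the following notation.
\begin{tabbing}
\hspace{8mm} \= \hspace{22mm} \= \kill
\> $X_m(y)$: \> the set of $3^m$ nodes lying $m$ levels above the node $y$ \\
\> $X_n$: \> the set $X_n(x_0)$, that is, level $n$ of $T$ \\
\> $\dist(a,b)$: \> for $a,b\in X_n$, the least $j\geq 0$ with $f^j(a)=f^j(b)$
\end{tabbing}
We call the sets $X_{\ell-1}(y)$ \emph{blocks}. The blocks are pairwise disjoint,
and they partition each level $n\geq\ell-1$. Two nodes on such a level lie in the
same block exactly when their distance is at most $\ell-1$.

A \emph{labeling} of $T$ is a choice, for each node $y$, of an ordering
$y_0,y_1,y_2$ of its children. It identifies each $X_m(y)$ with $\{0,1,2\}^m$.
Given a labeling, each $\sigma\in\Aut(T)$ has \emph{local permutations}
$\sigma_y\in S_3$, defined by $\sigma(y_i)=\sigma(y)_{\sigma_y(i)}$, and every family
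$(\sigma_y)_{y\in T}$ arises from a unique $\sigma$.
More generally, $\sigma\colon X_m(y)\to X_m(\sigma(y))$ becomes a permutation
of $\{0,1,2\}^m$, whose sign is denoted $\sgn_m(\sigma,y)$. Put
\[ \eps(\sigma,y):=\sgn_\ell(\sigma,y)\sgn_{\ell-1}(\sigma,y). \]

\begin{defin}[{\cite[Definition~2.1]{BDN}}]
\label{def:Q}
Given a labeling, $\Qt$ consists of those $\sigma\in\Aut(T)$ for which
$\eps(\sigma,y)$ is independent of $y$, and $\Ql$ consists of those for which
$\eps(\sigma,y)=1$ for all $y$.
\end{defin}

Since $\eps(\sigma\tau,y)=\eps(\sigma,\tau(y))\,\eps(\tau,y)$, both sets are groups,
and $\Ql$ is the kernel of the homomorphism $\eps(\cdot,x_0)\colon\Qt\to\{\pm1\}$.
In particular, $[\Qt:\Ql]\leq 2$.

\begin{lemma}
\label{lem:block}
For every $\sigma\in\Aut(T)$ and every node $y$,
\[ \eps(\sigma,y)=\prod_{x\in X_{\ell-1}(y)}\sgn(\sigma_x). \]
Thus $\sigma\in\Ql$ if and only if each block contains an even number of
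nodes $x$ with $\sigma_x$ odd.
\end{lemma}

\begin{proof}
The permutation of $\{0,1,2\}^{\ell-1}\times\{0,1,2\}$ that defines $\sgn_\ell(\sigma,y)$
has the form $(x,i)\mapsto(\pi(x),\sigma_x(i))$, where $\sgn(\pi)=\sgn_{\ell-1}(\sigma,y)$.
Its sign is $\sgn(\pi)^3\prod_x\sgn(\sigma_x)$.
\end{proof}

\section{Proving Theorem~\ref{thm:main1}}
\label{sec:contain}

Given a labeling, attach to each node $y$ the nonzero element
\[ \delta(y):=\frac{A}{3}(y_0-y_1)(y_0-y_2)(y_1-y_2)\in K_\infty . \]
From $f(z)-y=A\prod_i(z-y_i)$ and $f'(z)=3A(z-\gamma_1)(z-\gamma_2)$ we obtain
\begin{equation}
\label{eq:disc}
\delta(y)^2=-\frac{1}{9A}\prod_{i=0}^2 f'(y_i)
=-3\big(f(\gamma_1)-y\big)\big(f(\gamma_2)-y\big).
\end{equation}
Moreover, every $\sigma\in\GK$ satisfies
\begin{equation}
\label{eq:act}
\sigma\big(\delta(y)\big)=\sgn(\sigma_y)\,\delta\big(\sigma(y)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
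The common value $c:=f^\ell(\gamma_1)=\frac12\big(f^\ell(\gamma_1)+f^\ell(\gamma_2)\big)$
is symmetric in the roots of $f'$, so it lies in $K$.

Start with any labeling, and let $P(y)$ be the product of $\delta(x)$ over the block
$X_{\ell-1}(y)$. Write $3^{\ell-1}=2k+1$, so that
$f^{\ell-1}(z)-y=A^k\prod_{x\in X_{\ell-1}(y)}(z-x)$.
Multiplying~\eqref{eq:disc} over the block gives
$P(y)^2=(-3)^{2k+1}A^{-2k}(c-y)^2$. Hence, having fixed $\sqrt{-3}\in\Kbar$, the equation
\begin{equation}
\label{eq:P}
P(y)=\sqrt{-3}\,(-3/A)^k\,(c-y)
\end{equation}
holds up to sign. In each block where the sign is wrong, choose one node and
reverse the order of its children. This negates $\delta$ at that node and nowhere else.
Because the blocks are disjoint, \eqref{eq:P} now holds for every $y$.

Since $P(x_0)\neq 0$, it follows that $\sqrt{-3}\in K_\infty$.
For $\sigma\in\GK$, Lemma~\ref{lem:block} and~\eqref{eq:act} give
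$\sigma(P(y))=\eps(\sigma,y)P(\sigma(y))$. Comparing with~\eqref{eq:P}, we find that
\begin{equation}
\label{eq:chi}
\eps(\sigma,y)=\frac{\sigma(\sqrt{-3})}{\sqrt{-3}}
\qquad\text{for every node } y.
\end{equation}
Therefore $\GK\subseteq\Qt$, and $\GK\subseteq\Ql$ if $\sqrt{-3}\in K$.
If $\sqrt{-3}\notin K$, then $\eps(\sigma,x_0)=-1$ for some $\sigma\in\GK$.
This number is the product of the signs of $\sigma$ on $X_\ell$ and on $X_{\ell-1}$,
which do not depend on the labeling. So no labeling puts $\sigma$ in $\Ql$.
\end{proof}

\section{Generating the group $\Ql$}
\label{sec:gen}

In this section, $T$ carries an arbitrary fixed labeling.

\begin{lemma}
\label{lem:pairs}
If $a,b,a',b'\in X_n$ and $\dist(a,b)=\dist(a',b')$, then some $\sigma\in\Ql$
satisfies $\sigma(a)=a'$ and $\sigma(b)=b'$.
In particular, $\Ql$ is transitive on each level.
\end{lemma}

\begin{proof}
Choose local permutations along the paths from the root to $a$ and $b$ that
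carry these paths to the paths to $a'$ and $b'$. This prescribes $\sigma_x$ at no more
than two nodes of each level. A block has at least three nodes, so
the remaining $\sigma_x$ can be chosen to meet the parity condition of
Lemma~\ref{lem:block}.
\end{proof}

\begin{defin}
Let $n\geq 1$. An \emph{$n$-swap} is an automorphism of $T$ that fixes
$X_{n-1}$ pointwise and acts on $X_n$
\begin{itemize}
\item as a single transposition, if $n<\ell$;
\item as a transposition of two children of $a$ times a transposition of two
children of $b$, for some $a,b\in X_{n-1}$ with $\dist(a,b)=\ell-1$, if $n\geq\ell$.
\end{itemize}
\end{defin}

The next result is a variant of \cite[Lemma~4.2]{BDN}, from which we take the
use of a third node in Step~2.

\begin{prop}
\label{prop:gen}
Let $H\subseteq\Ql$ be a closed subgroup of $\Aut(T)$ that is transitive on each level and
contains an $n$-swap for each $n\geq 1$. Then $H=\Ql$.
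\end{prop}

\begin{proof}
Let $H_n\subseteq Q_n$ be the permutation groups induced on $X_n$ by $H$ and $\Ql$.
As $H$ is closed, it suffices to prove that $H_n=Q_n$ for all $n$. This is trivial for $n=0$,
so let $n\geq 1$ and assume that $H_{n-1}=Q_{n-1}$. We must show that
\[ N:=\ker(H_n\to H_{n-1})\subseteq S_3^{X_{n-1}} \]
contains $\ker(Q_n\to Q_{n-1})$. Let $\tau\in N$ be induced by an $n$-swap.

If $n<\ell$, then $\tau$ is a transposition of two siblings. Such a transposition is determined by
the third sibling, so by transitivity on $X_n$, all of them are conjugate under $H_n$.
Thus $N=S_3^{X_{n-1}}$, and we are done.
Now let $n\geq\ell$, and let $a,b\in X_{n-1}$ be the two nodes whose children $\tau$ moves.

\medskip
\textbf{Step 1}. We claim that $N\supseteq A_3^{X_{n-1}}$.
Let $a^*$ be the child of $a$ fixed by $\tau$. The stabilizer of $a$ in $H_n$
does not fix $a^*$, by transitivity on $X_n$. It does not fix $b$ either, by
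Lemma~\ref{lem:pairs} and $H_{n-1}=Q_{n-1}$, since $2\cdot 3^{\ell-2}\geq 2$ nodes
lie at distance $\ell-1$ from $a$. No group is the union of two proper subgroups, so some
$\sigma\in H_n$ fixes $a$ and moves both $a^*$ and $b$.
Then $\tau\cdot\sigma\tau\sigma^{-1}\in N$ is a $3$-cycle above $a$, a transposition above
each of $b$ and $\sigma(b)$, and trivial elsewhere. Its square is a single $3$-cycle,
and the conjugates of this $3$-cycle generate $A_3^{X_{n-1}}$.

\medskip
\textbf{Step 2}. View $V:=N/A_3^{X_{n-1}}$ as a subspace of $\FF_2^{X_{n-1}}$,
and write $e_x$ for the standard basis vectors. Conjugating $\tau$ and using Lemma~\ref{lem:pairs}
again, we see that $e_x+e_z\in V$ whenever $\dist(x,z)=\ell-1$.
Given $x,y$ in one block $X_{\ell-1}(w)\subseteq X_{n-1}$, choose $z$ in that block,
on a branch at $w$ containing neither $x$ nor $y$.
Then $e_x+e_y=(e_x+e_z)+(e_y+e_z)\in V$.
So $V$ contains every vector of even weight on each block, and
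Lemma~\ref{lem:block} gives $N\supseteq\ker(Q_n\to Q_{n-1})$.
\end{proof}

\section{Proving Theorem~\ref{thm:main2}}
\label{sec:surj}

Fix the labeling constructed in Section~\ref{sec:contain}. By~\eqref{eq:chi},
\[ H:=\Gal\big(K_\infty/K(\sqrt{-3})\big)=\GK\cap\Ql . \]
We will apply Proposition~\ref{prop:gen} to this group.

\subsection{Two lemmas on valuations}

Given a place $v$ of $K$, we extend it to $\Kbar$ without rescaling, and we write
$x\equiv y$ to mean $v(x-y)>0$. The \emph{inertia group} $I\subseteq\GK$ consists of
those $\sigma$ that preserve $v$ and satisfy $\sigma(x)\equiv x$ for all
$v$-integral $x\in K_\infty$. Its fixed field has the same value group as $K$
\cite[Chapter~II, (9.8) and (9.11)]{Neu}. That is,
\begin{equation}
\label{eq:inertia}
\text{if } x\in K_\infty^\times \text{ is fixed by } I, \text{ then } v(x)\in\ZZ .
\end{equation}

Our first lemma serves only to allow arbitrary coordinates.
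It is not needed when $f(z)=Az^3+Bz+1$.

\begin{lemma}
\label{lem:integral}
If $f(z)=Az^3+Bz+D$ and $v(A)=v(3)=0\leq v(B)$, then $v(D)\geq 0$.
\end{lemma}

\begin{proof}
The critical points $\pm\gamma$ are integral, since $\gamma^2=-B/(3A)$, and
$f(\pm\gamma)=D\pm 2B\gamma/3$. Suppose that $v(D)<0$.
Then $f(z)/(Az^3)\equiv 1$ whenever $v(z)\leq v(D)$. By induction on $j\geq 1$,
the two points $f^j(\pm\gamma)$ have valuation at most $v(D)$, and their ratio is
congruent to $1$. The points $p:=f^{\ell-1}(\gamma)$ and $q:=f^{\ell-1}(-\gamma)$
are distinct and have the same image, so
\[ 0=\frac{f(p)-f(q)}{(p-q)p^2}
=A\Big(1+\frac{q}{p}+\frac{q^2}{p^2}\Big)+\frac{B}{p^2}\equiv 3A, \]
a contradiction.
\end{proof}

For $n<\ell$, the next lemma is the familiar argument of \cite{BenJuu,Looper} and
\cite[Lemma~6.2]{BDN}. The point is that it continues to work past the collision.

\begin{lemma}
\label{lem:swap}
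If $v=v_n$ satisfies hypotheses \textup{(1)--(5)} of Theorem~\ref{thm:main2},
then $H$ contains an $n$-swap.
\end{lemma}

\begin{proof}
Conjugating $f$ by a translation over $K$, and moving $x_0$ with it, changes neither
the hypotheses nor the Galois action on $T$. So we may assume that $f(z)=Az^3+Bz+D$.
By (1) and Lemma~\ref{lem:integral}, the coefficients and critical points of $f$ are integral.
So is $x_0$, for otherwise $v(E_1)=2v(x_0)$ would be even and nonzero, contrary to (3) or (4).
As $A$ is a unit, all nodes of $T$ are integral.
Note also that $I\subseteq H$, because $\sqrt{-3}\not\equiv-\sqrt{-3}$.

\medskip
\textbf{Step 1}. We first locate the nodes that $I$ can move.
Call a node $y$ \emph{singular} if $y\equiv f(\gamma_1)$ or $y\equiv f(\gamma_2)$.
By~\eqref{eq:disc}, the children of a nonsingular node are pairwise incongruent.
A singular node $y\in X_{j-1}$ gives $x_0=f^{j-1}(y)\equiv f^j(\gamma_i)$ for some $i$,
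so by (3) there is none below level $n-1$. Since congruent nodes have congruent parents,
induction on the level shows that the nodes of $X_{n-1}$ are pairwise incongruent.
Consequently:
\begin{itemize}
\item each $f(\gamma_i)$ is congruent to at most one node of $X_{n-1}$;
\item $I$ fixes every node of $X_{n-1}$, and it fixes the children of the nonsingular ones.
\end{itemize}

\medskip
\textbf{Step 2}. Next we find a transposition.
We may assume that $v(f^n(\gamma_1)-x_0)$ is an odd integer.
For $n\geq\ell$ this is (5). For $n<\ell$, one of the two factors of $E_n$ is a unit by (2),
so it follows from (4) after renumbering the critical points. In the factorization
\[ f^n(\gamma_1)-x_0=A^{(3^{n-1}-1)/2}\prod_{y\in X_{n-1}}\big(f(\gamma_1)-y\big), \]
at most one factor is a nonunit, by Step~1. Hence there is a node $a\in X_{n-1}$ with
$v(f(\gamma_1)-a)$ positive and odd. Since $v(C_1)=0$, the element $f(\gamma_2)-a$ is a unit,
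and so $v(\delta(a))\notin\ZZ$ by~\eqref{eq:disc}.
By~\eqref{eq:inertia}, some $\tau\in I$ moves $\delta(a)$.
By~\eqref{eq:act}, $\tau_a\in S_3$ is odd, and thus is a transposition.

\medskip
\textbf{Step 3}. Finally, we check that $\tau$ is an $n$-swap.
Let $m:=\min\{n,\ell-1\}$. There is at most one singular node $b\neq a$ in $X_{n-1}$.
If it exists, then $b\equiv f(\gamma_2)$, and (2) gives
\[ f^{m-1}(a)\equiv f^m(\gamma_1)\not\equiv f^m(\gamma_2)\equiv f^{m-1}(b), \]
so that $\dist(a,b)\geq m$.

If $n<\ell$, then $b$ cannot exist, because distances in $X_{n-1}$ are less than $n=m$.
So $\tau$ acts on $X_n$ as a single transposition.
If $n\geq\ell$, then since $\tau\in\Ql$, Lemma~\ref{lem:block} shows that $\tau$ has
an odd local permutation at a second node in the block of $a$. By Step~1, that node
is singular, so it is $b$. Thus $\dist(a,b)=\ell-1$, both $\tau_a$ and $\tau_b$ are transpositions,
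and $\tau$ fixes the children of all other nodes of $X_{n-1}$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Assume (1)--(5), and suppose that each $f^n-x_0$ is irreducible over $K$.
Having odd degree, it remains irreducible over $K(\sqrt{-3})$, so $H$ is transitive on
each level. Lemma~\ref{lem:swap} and Proposition~\ref{prop:gen} give $H=\Ql$.
If $\sqrt{-3}\in K$, then $\GK=H=\Ql$. Otherwise $\Ql\subsetneq\GK\subseteq\Qt$,
and $\GK=\Qt$ because $[\Qt:\Ql]\leq 2$.
Conversely, \eqref{eq:full} and Lemma~\ref{lem:pairs} imply that $\GK$ is transitive on each level,
so that each $f^n-x_0$ is irreducible.

It remains to see that a place $u$ as in the statement forces irreducibility.
If $u(f(y))<0$, then $u(y)<0$, and hence $u(f(y))=3u(y)$.
Each $y\in X_n$ therefore has $u(y)=u(x_0)/3^n$. Since $3\nmid u(x_0)$, the extension
$K(y)/K$ has ramification index at least $3^n$, and so it has degree $3^n$.
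\end{proof}

\begin{remark}
Irreducibility does not depend on the coordinate, so the condition on $u$ may
be checked after any affine change of variable over $K$.
For instance, when $u(3)=0$, Lemma~\ref{lem:integral} shows that it suffices to have
$u(A)=0\leq u(B)$ with $u\big(x_0-\frac12(\gamma_1+\gamma_2)\big)$ negative and prime to $3$.
\end{remark}

\section{Examples}
\label{sec:ex}

\begin{example}
Let $k$ be a field of characteristic other than $2$ and $3$, and let $f\in k[z]$ be a cubic
whose critical points collide at the $\ell$-th iterate and are not preperiodic.
Take $K=k(t)$, $x_0=t$, and $u=-\deg$, and let $v_n$ be the place given by the minimal
polynomial of $f^n(\gamma_1)$ over $k$. Hypotheses (1), (2), and (5) are clear,
and (4) holds because $E_n\in k[t]$ has distinct roots for $n<\ell$.
If (3) failed, we would have $f^n(\gamma_1)=f^i(\gamma_j)$ for some $i<n$ and some $j$,
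and applying $f^\ell$ would show that $\gamma_1$ is preperiodic.
Hence~\eqref{eq:full} holds. This was predicted in \cite[Example~7.1]{BDN};
see \cite[Theorem~6.5]{Juul} for a version in every degree $d\geq 3$.
\end{example}

\begin{example}
\label{ex:coord}
We show that, in an arbitrary coordinate, integrality of $f$ at $u$ cannot be weakened
to $u(A)=0\leq u(B)$. Let $g(z)=33z^3+9z+1$, as in \cite[Example~7.1]{BDN}.
Its critical points are $\pm\gamma$ with $\gamma^2=-1/11$, and
\[ \pm\gamma\mapsto 1\pm 6\gamma\mapsto -281 . \]
Thus $\ell=2$. Since $g(z)<z$ for real $z\leq-1$, the values
$g(\gamma),g(-\gamma),g^2(\gamma),g^3(\gamma),\ldots$ are all distinct.
Over $K=\CC(t)$, put
\[ f(z):=g(z-t^4)+t^4 \quad\text{and}\quad x_0:=g(t)+t^4 . \]
The critical points of $f$ are $t^4\pm\gamma$, and we have $A=33$, $B=9$, $C_1=-144/11$, and
\[ f^n(t^4\pm\gamma)-x_0=g^n(\pm\gamma)-g(t). \]
The cubic $g(t)-g^n(\gamma)$ has no triple root, so it has a simple root.
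Let $v_n$ be the order of vanishing there. These places are distinct, and they satisfy
(1)--(5) as well as $v_n(x_0)\geq 0$. The place $u=-\deg$ satisfies $u(A)=u(B)=0$ and $u(x_0)=-4$.
Nevertheless, $f-x_0$ has the root $t+t^4\in K$, so~\eqref{eq:full} fails.
\end{example}

\end{document}
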